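\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\roll}{\operatorname{roll}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Steklov and Laplacian spectra: a variational comparison]{A variational comparison of the Steklov and boundary Laplacian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbois, Girouard and Hassannezhad bounded the difference $\sigma_k-\sqrt{\lambda_k}$ between the Steklov eigenvalues of a compact manifold and the square roots of the Laplace eigenvalues of its boundary, uniformly in $k$, in terms of the geometry near the boundary. We give a short proof of their theorem, with the same explicit constants and without the Pohozaev identity. The Dirichlet energy of a collar is placed between the energies of two weighted cones, and the two eigenvalue inequalities become one-variable computations. The proof also shows that upper curvature bounds are not needed.
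\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth compact Riemannian manifold of dimension $n+1\geq2$ whose boundary $\Sigma$ is nonempty and possibly disconnected. A number $\sigma$ is a Steklov eigenvalue of $M$ if some nonzero function $u$ solves
\[
\begin{cases}
\Delta u=0&\text{in }M,\\
\partial_{\mathbf n}u=\sigma u&\text{on }\Sigma,
\end{cases}
\]
where $\mathbf n$ is the exterior unit normal. We list these eigenvalues with multiplicity as $0=\sigma_1\leq\sigma_2\leq\cdots$. See \cite{CGGS} for a survey.

\subsection{The boundary Laplacian and spectral asymptotics}
Let $0=\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $-\Delta_\Sigma$. The $\sigma_k$ form the spectrum of the Dirichlet-to-Neumann map, which differs from $\sqrt{-\Delta_\Sigma}$ by an operator of order zero. The sequence $\sigma_k-\sqrt{\lambda_k}$ is therefore bounded, but this argument does not say which geometric quantities control it. Colbois, Girouard and Hassannezhad \cite{CGH} answered that question, and the purpose of this note is to simplify their proof.

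\subsection{Main results}
We write $K$ for the sectional curvature of $M$ and $\kappa_i$ for the principal curvatures of $\Sigma$, which are positive for a Euclidean ball. We begin with an explicit form of \cite[Theorem 1]{CGH}.

\begin{theorem}\label{thm:isometric}
Suppose that the boundaries of $M_1$ and $M_2$ have isometric neighbourhoods $\Omega_1\cong\Omega_2$. Choose $h>0$ so that the normal exponential map embeds $[0,h]\times\partial M_1$ in $\Omega_1$, and $c\geq0$ so that $K\geq-c^2$ on this collar and $\kappa_i\geq-c$. Then for all $k\geq1$,
\[
|\sigma_k(M_1)-\sigma_k(M_2)|\leq\frac{n+1}{2h}+nc .
\]
\end{theorem}

This is a consequence of the comparison with the boundary Laplacian. Given $h>0$ and $c\geq0$, consider the following hypotheses.
\begin{itemize}
\item[(H1)] The rolling radius $\roll(M)$, recalled in Section \ref{sec:prelim}, is at least $h$.
\item[(H2)] $K\geq-c^2$ on $M_h=\{x\in M:\operatorname{dist}(x,\Sigma)<h\}$.
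\item[(H3)] $\kappa_i\geq-c$ on $\Sigma$.
\end{itemize}
For real numbers $\beta$ and $\kappa_+$, put $\beta_+=\max\{\beta,0\}$ and let $m\in(0,\infty]$ be the first positive zero of the solution of
\begin{equation}\label{eq:w}
w''+\beta_+w=0,\qquad w(0)=1,\qquad w'(0)=-\kappa_+ .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}, and set
\[
A=\frac nh+nc,\qquad B=\frac1{2h}+\frac{nc}2 .
\]
Then for all $k\geq1$,
\begin{gather}
\lambda_k\leq\sigma_k^2+A\sigma_k,\label{ineq:A}\\
\sigma_k\leq B+\sqrt{B^2+\lambda_k},\label{ineq:B}
\end{gather}
and consequently
\begin{equation}\label{ineq:diff}
-A/2<\sigma_k-\sqrt{\lambda_k}\leq2B .
\end{equation}
If in addition $K\leq\beta$ on $M_h$ and $\kappa_i\leq\kappa_+$, the same conclusions hold with
\[
A=\frac n{\tilde h}+c,\qquad\text{where }\tilde h=\min\{h,m\}.
\]
\end{theorem}

The main theorem of \cite{CGH} (Theorem 3 there) assumes (H1), together with $\alpha\leq K\leq\beta$ on $M_{\roll(M)}$ and $\kappa_-\leq\kappa_i\leq\kappa_+$. It follows from Theorem \ref{thm:main} by taking $c=\sqrt{|\alpha|+\kappa_-^2}$. With $h=\roll(M)$, our $B$ and our second value of $A$ are exactly the constants displayed in \cite{CGH}, because $m$ is the blow-up time of the solution $b=w'/w$ of $b'+b^2+\beta_+=0$, $b(0)=-\kappa_+$. The first value of $A$ shows that $\beta$ and $\kappa_+$ can be dropped altogether.

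\begin{rem}\label{rem:strict}
In \cite{CGH} the last conclusion is stated as $|\sigma_k-\sqrt{\lambda_k}|<\max\{A,2B\}$. By \eqref{ineq:diff}, this holds once $B$ is replaced by any larger number, which preserves \eqref{ineq:B}. With the displayed constants it holds whenever $\lambda_k>0$, while equality can occur when $\lambda_k=0$ (Example \ref{ex:cylinder}).
\end{rem}

\subsection{Discussion and previous results}
Inequalities of the form \eqref{ineq:A} and \eqref{ineq:B} were proved by Provenzano and Stubbe \cite{PS} for Euclidean domains, and by Xiong \cite{Xi} under sign and convexity conditions, before the general result of \cite{CGH}. Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP} traced the method to a manuscript of H\"ormander and gave the shortest account known to us, referring to the earlier papers for the geometric constants. All these proofs apply a Rellich--Pohozaev identity to harmonic functions, estimate its interior term, and so compare the normal and tangential derivatives in $L^2(\Sigma)$. In \cite{CGH} the interior term is controlled by matrix Riccati comparison theorems and a case-by-case study of the model solutions.

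We do not compare these derivatives, nor do we recover that stronger intermediate estimate. We work with the Rayleigh quotient only. In terms of $r=1-\operatorname{dist}(\cdot,\Sigma)/h$, a scalar differential inequality bounds the metric of the collar between two powers of $r$. The Dirichlet energy then lies between those of two weighted cones over $\Sigma$, and \eqref{ineq:A} and \eqref{ineq:B} are just the formulas for the Steklov spectra of these cones.

The tools are classical. Dirichlet--Neumann bracketing on a collar is standard for product collars \cite[Section 2.7]{CGGS}. It is mentioned in \cite{CGH} as a route to Theorem \ref{thm:isometric}, though one not expected to give an explicit constant. Chakradhar, Colbois and Hassannezhad \cite{CCH} use a trace inequality on the collar, instead of the Pohozaev identity, to compare Steklov and Neumann eigenvalues. Lemma \ref{lem:metric} is a scalar case of Riccati and Sturm comparison (see \cite{EH}), and \eqref{eq:square} is the usual completion of the square in proofs of Hardy inequalities. What we add is the choice of the two models. They agree with $M$ on $\Sigma$, so that no multiplicative constant is lost, and they are solved by powers of $r$.

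\subsection*{Plan of the paper}
The metric of the collar is estimated in Section \ref{sec:prelim}, and its Dirichlet energy in Section \ref{sec:energy}. Both theorems are proved in Section \ref{sec:proof}. Section \ref{sec:examples} is not needed for the proofs. It discusses sharpness, and shows that (H2) and (H3) cannot be weakened to bounds on the Ricci and mean curvatures.

\section{Preliminaries from Riemannian geometry}\label{sec:prelim}

\subsection{The collar and the rolling radius}
The rolling radius is the distance from $\Sigma$ to its cut locus. Equivalently, it is the supremum of the $h$ for which the normal exponential map embeds $[0,h]\times\Sigma$ in $M$. In this section and the next we fix $0<h<\roll(M)$. On the collar $[0,h]\times\Sigma$ the metric is $dt^2+g_t$, where $t$ is the distance to $\Sigma$. We put
\[
r=1-\frac th .
\]
Let $S=\nabla\partial_t$ be the shape operator of the level sets of $t$. Its eigenvalues at $t=0$ are the $-\kappa_i$. Along each normal geodesic one has the standard equations \cite[Chapter 3]{Gray}
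\begin{equation}\label{eq:structure}
\partial_tg_t=2g_t(S\,\cdot\,,\cdot),\qquad S'+S^2+R(\cdot\,,\partial_t)\partial_t=0 .
\end{equation}

\subsection{The metric of parallel hypersurfaces}

\begin{lemma}\label{lem:metric}
Suppose that $K\geq-c^2$ on the collar and $\kappa_i\geq-c$. Then for $0\leq t<h$,
\begin{equation}\label{ineq:metric}
r^{2p}g_0\leq g_t\leq r^{-2q}g_0,
\end{equation}
with $p=1+ch$ and $q=ch$. If also $K\leq\beta$ on the collar, $\kappa_i\leq\kappa_+$ and $h<m$, one can take $p=1$.
\end{lemma}

\begin{proof}
Let $e$ be a parallel unit field along a normal geodesic, orthogonal to it, and let $y=\la Se,e\ra$. Since $|Se|^2\geq y^2$, \eqref{eq:structure} gives
\[
y'\leq c^2-y^2\quad\text{on }[0,h],\qquad y(0)\leq c .
\]
As $y$ decreases wherever $y>c$, we have $y\leq c$ throughout. The function $z=-y-c$ satisfies $z'\geq z^2$ wherever it is positive. So if $z(t)>0$, then $z>0$ and $(1/z)'\leq-1$ on $[t,h]$, whence $1/z(t)>h-t$. Therefore
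\[
-\frac{1+ch}{h-t}\leq-c-\frac1{h-t}\leq y\leq c\leq\frac{ch}{h-t}.
\]
Let $v\in T\Sigma$ be a unit vector and $\ell(t)=|v|_{g_t}$. By \eqref{eq:structure}, $(\log\ell)'$ is a value of $\la Se,e\ra$ on a unit vector, so it obeys the same bounds. Since $(\log r)'=-1/(h-t)$, integration gives $r^{1+ch}\leq\ell\leq r^{-ch}$.

For the last assertion, note that $\ell=|Y|$ for a nonvanishing normal Jacobi field $Y$. Hence
\[
\ell\ell''=|Y'|^2-(\ell')^2-K(Y,\partial_t)\,\ell^2\geq-\beta_+\ell^2,\qquad \ell'(0)\geq-\kappa_+ .
\]
The solution $w$ of \eqref{eq:w} is positive on $[0,h]$. So $\ell'w-\ell w'$ is nondecreasing, and it is nonnegative at $0$. This gives $\ell\geq w$. Finally $w\geq r$, because $w$ is concave on $[0,h]$ with $w(0)=1$ and $w(h)>0$.
\end{proof}

\section{Weighted cones and their energy}\label{sec:energy}

For $\gamma\in\mathbb R$ and a Lipschitz function $u$ on the collar, define
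\[
Q_\gamma(u)=\int_0^h\!\!\int_\Sigma r^{\gamma h-1}\bigl(r^2u_t^2+|\nabla_\Sigma u|^2\bigr)\,dV_\Sigma\,dt,
\]
where $\nabla_\Sigma$ and $dV_\Sigma$ refer to the fixed metric $g_0$. This is the Dirichlet energy of the cone $dt^2+r^2g_0$, weighted by a power of $r$.

\begin{lemma}\label{lem:energy}
Suppose that \eqref{ineq:metric} holds with $p\leq q+2$, and define $A$ and $B$ by
\begin{equation}\label{eq:AB}
Ah=(n-1)p+q+1,\qquad 2Bh=nq+1 .
\end{equation}
Then every Lipschitz function $u$ satisfies
\[
Q_A(u)\leq\int_{M_h}|\nabla u|^2\,dV_M\leq Q_{-2B}(u).
\]
\end{lemma}

\begin{proof}
At a given point, choose a $g_0$-orthonormal basis $(e_i)$ in which $g_t$ is diagonal, with entries $\ell_i^2$. Put $J=\ell_1\cdots\ell_n$. Then
\[
|\nabla u|^2\,dV_M=\Bigl(Ju_t^2+\sum_{i=1}^nJ\ell_i^{-2}(e_iu)^2\Bigr)dV_\Sigma\,dt .
\]
We have $r^p\leq\ell_i\leq r^{-q}$ and $J\ell_i^{-2}=\ell_i^{-1}\prod_{j\neq i}\ell_j$. Using $r\leq1$ and $p\leq q+2$, we get
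\begin{gather*}
r^{Ah+1}\leq r^{np}\leq J\leq r^{-nq}=r^{-2Bh+1},\\
r^{Ah-1}=r^{(n-1)p+q}\leq J\ell_i^{-2}\leq r^{-(n-1)q-p}\leq r^{-2Bh-1}.
\end{gather*}
The outer terms are the coefficients of $Q_A$ and $Q_{-2B}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use the min-max principle
\begin{equation}\label{eq:minmax}
\sigma_k=\min_V\ \max_{0\neq u\in V}\frac{\int_M|\nabla u|^2\,dV_M}{\int_\Sigma u^2\,dV_\Sigma}.
\end{equation}
Here $V$ runs over the $k$-dimensional spaces of Lipschitz functions on which restriction to $\Sigma$ is injective. The span of the first $k$ Steklov eigenfunctions, which are smooth, attains the minimum. Let $(\varphi_j)$ be an orthonormal basis of $L^2(\Sigma)$ with $-\Delta_\Sigma\varphi_j=\lambda_j\varphi_j$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses persist when $h$ decreases, and the constants are continuous in $h$. To prove \eqref{ineq:A} and \eqref{ineq:B} we may therefore assume that $h<\roll(M)$ and, for the second value of $A$, that $h<m$. Lemmas \ref{lem:metric} and \ref{lem:energy} then apply with $q=ch$ and with $p=1+ch$ or $p=1$. In these two cases, \eqref{eq:AB} gives the two values of $A$ and the value of $B$ in the theorem.

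\medskip\noindent\textbf{Part a.}
Let $s\geq0$ solve $s^2+As=\lambda_k$. Inequality \eqref{ineq:A} says that $s\leq\sigma_k$. In the span of the first $k$ Steklov eigenfunctions, choose $u$ whose boundary value has norm $1$ and is orthogonal to $\varphi_1,\dots,\varphi_{k-1}$. On the collar write $u=\sum_ju_j(t)\varphi_j$, so that $\sum_{j\geq k}u_j(0)^2=1$. For $j\geq k$, the inequality $-2sru_j'u_j\leq(ru_j')^2+s^2u_j^2$ gives
\begin{equation}\label{eq:square}
-s\bigl(r^{Ah}u_j^2\bigr)'=r^{Ah-1}\bigl(As\,u_j^2-2sru_j'u_j\bigr)\leq r^{Ah-1}\bigl((ru_j')^2+\lambda_ju_j^2\bigr).
\end{equation}
Integrate over $[0,h]$, noting that $r^{Ah}$ vanishes at $t=h$, and sum over $j\geq k$. By Parseval's identity and Lemma \ref{lem:energy},
\[
s\leq Q_A(u)\leq\int_M|\nabla u|^2\,dV_M\leq\sigma_k .
\]

\medskip\noindent\textbf{Part b.}
Now let $s=B+\sqrt{B^2+\lambda_k}$, so that $\lambda_k=s^2-2Bs$ and $sh\geq2Bh\geq1$. Extend each $f\in\operatorname{span}(\varphi_1,\dots,\varphi_k)$ to the Lipschitz function $u$ equal to $r^{sh}f$ on the collar and to $0$ elsewhere. On the collar $ru_t=-su$. If $f$ has norm $1$, Lemma \ref{lem:energy} gives
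\[
\int_M|\nabla u|^2\,dV_M\leq Q_{-2B}(u)\leq(s^2+\lambda_k)\int_0^hr^{2(s-B)h-1}\,dt=\frac{s^2+\lambda_k}{2(s-B)}=s .
\]
By \eqref{eq:minmax}, $\sigma_k\leq s$, which is \eqref{ineq:B}.

\medskip\noindent\textbf{Part c.}
Inequality \eqref{ineq:A} gives $\lambda_k<(\sigma_k+A/2)^2$. Inequality \eqref{ineq:B} gives $\sigma_k\leq2B+\sqrt{\lambda_k}$, strictly if $\lambda_k>0$. This proves \eqref{ineq:diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isometric}]
The isometry identifies the two boundaries and the two collars. So $M_1$ and $M_2$ have the same $\lambda_k$, and both satisfy (H1)--(H3). Take $A=n/h+nc$. By Theorem \ref{thm:main}, both $\sigma_k(M_1)$ and $\sigma_k(M_2)$ lie in the interval
\[
\Bigl[-A/2+\sqrt{A^2/4+\lambda_k},\ B+\sqrt{B^2+\lambda_k}\Bigr].
\]
Since $B\leq A/2$, its length is at most $A/2+B=\frac{n+1}{2h}+nc$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

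\begin{example}
For a Euclidean ball of radius $h$, the Dirichlet energy is exactly $Q_{(n-1)/h}$, and $\lambda_k=\sigma_k^2+\frac{n-1}h\sigma_k$, as noted in \cite{PS}. Theorem \ref{thm:main} applies with $c=0$ and gives $A=n/h$.
\end{example}

\begin{example}\label{ex:cylinder}
Let $M$ be the product of $[-h,h]$ with a circle so short that $\lambda_3>2/h^2$. One can take $c=\beta=\kappa_+=0$, and both values of $A$ equal $2B=1/h$. The functions $1$ and $t$ have Steklov eigenvalues $0$ and $1/h$, while $\sigma_3>1/h$ by \eqref{ineq:A}. Hence $\sigma_2-\sqrt{\lambda_2}=1/h=\max\{A,2B\}$.
\end{example}

Theorem 4 in the arXiv version of \cite{CGH} is a variant of \eqref{ineq:B} in which the only curvature hypotheses are lower bounds on the Ricci and mean curvatures. Its proof uses an upper bound on each principal curvature of the parallel hypersurfaces, which those hypotheses do not provide. The next example shows that this variant is false as stated.

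\begin{example}
Fix an odd integer $N\geq3$. Let $\psi$ and $\omega$ be the even functions on $[-1,1]$ which vanish at $\pm1$ and satisfy
\[
\psi'=-Nt^{N^2},\qquad\omega'=-t^{2N^2+1}.
\]
Put $\phi=(\omega-\psi)/2$, so that $|\phi'|\leq|\psi'|/2$. Equip $M=[-1,1]\times\mathbb S^2\times\mathbb S^1$ with the metric
\[
dt^2+\varepsilon^2e^{2\phi}g_{\mathbb S^2}+\varepsilon^4e^{2\psi}g_{\mathbb S^1}.
\]
Its volume density is proportional to $e^\omega$, its rolling radius is $1$, and the boundary has mean curvature $\omega'(1)/3=-1/3$. The Ricci tensor is diagonal, and its values along the three factors are
\begin{align*}
-\omega''-2(\phi')^2-(\psi')^2&\geq\bigl(2N^2+1-\tfrac32N^2\bigr)t^{2N^2}\geq0,\\
\varepsilon^{-2}e^{-2\phi}-\phi''-\phi'\omega'&\geq0\quad\text{for small }\varepsilon,\\
-\psi''-\psi'\omega'&=N^3t^{N^2-1}-Nt^{3N^2+1}\geq0 .
\end{align*}
Let $\mu=\sqrt2/\varepsilon$. For small $\varepsilon$, the first positive Laplace eigenvalue of the slice at $t$ is $\mu^2e^{-2\phi}$. In particular $\lambda_3=\mu^2$.

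Set $P=t(\mu e^{-\phi}+N/8)$. As $\mu\to\infty$ with $N$ fixed,
\begin{multline*}
\mu^2e^{-2\phi}-(P'+P\omega'+P^2)\\
=(1-t^2)\mu^2e^{-2\phi}+\mu e^{-\phi}\bigl(t\phi'-t\omega'-1-\tfrac N4t^2\bigr)+O(1).
\end{multline*}
The last bracket equals $(N-2)/4>0$ at $t=\pm1$, and away from $\pm1$ the first term dominates. So the whole expression is nonnegative for small $\varepsilon$. Then every smooth $u$ satisfies
\[
\partial_t(Pu^2e^\omega)\leq\bigl(u_t^2+\mu^2e^{-2\phi}u^2\bigr)e^\omega .
\]
If $u$ has mean zero on each slice, integration gives
\[
\Bigl(\mu+\frac N8\Bigr)\int_\Sigma u^2\,dV_\Sigma\leq\int_M|\nabla u|^2\,dV_M .
\]
By separation of variables, there is a basis of Steklov eigenfunctions in which all but two have this property. Hence $\sigma_3\geq\sqrt{\lambda_3}+N/8$, and \eqref{ineq:B} forces $B\geq N/16$. Since $N$ is arbitrary, no single $B$ works for all four-dimensional manifolds with $\Ric\geq0$, mean curvature $-1/3$ and rolling radius $1$.
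\end{example}

\end{document}
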